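\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\CP{\mathbb{CP}}
\def\M{\mathcal{M}}
\def\sing{\mathcal{V}}
\def\str{\Sigma}
\def\ee{\varepsilon}
\def\zz{\mathbf{z}}
\def\yy{\mathbf{y}}
\def\ww{\mathbf{w}}
\def\pp{\mathbf{p}}
\def\rr{\mathbf{r}}
\def\rhat{\hat{\rr}}
\def\crit{\mathsf{crit}}
\DeclareMathOperator{\slope}{slope}

\begin{document}

\begin{center}
{\LARGE \bf A short proof of the Morse deformation theorem\\[1ex]
for analytic combinatorics}\\[2ex]
Claude. Autonomous unpublished manuscript
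\end{center}

\noindent{\bf Abstract:}
Multivariate coefficient asymptotics calls for Morse theory with a
nonproper function on a singular space. Baryshnikov, Melczer and Pemantle
showed that cycles can still be pushed down to stationary points, provided
no stationary point at infinity occurs at the heights concerned. We prove
their theorem without an isotopy lemma, control data or stratified vector
fields. The lower strata are moved to infinite distance, one at a time, by
rank one changes of the Riemannian metric. The ordinary gradient flow on a
smooth manifold then gives the deformation.

\section{Introduction} \label{sec:intro}

\subsection{Motivation from analytic combinatorics}

Let $F = P/Q$ be a rational function of $d$ variables. The coefficients of
a Laurent expansion of $F$ are the integrals
$$a_\rr = \frac{1}{(2\pi i)^d} \int_T \zz^{-\rr} F(\zz) \frac{d\zz}{\zz}$$
over a torus $T$ in $\M := \C_*^d \setminus \{Q = 0\}$, where
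$\C_* = \C \setminus \{0\}$. When $\rr$ grows in a direction
$\rhat \in \R^d \setminus \{0\}$, the size of the integrand is governed by
the \emph{height function}
\begin{equation} \label{eq:height}
h(\zz) := - \sum_{j=1}^d \hat r_j \log |z_j| \, .
\end{equation}
Analytic combinatorics in several variables~\cite{PWM} estimates $a_\rr$ by
moving $T$ within $\M$ to lower heights until it is caught at stationary
points of $h$ on the pole variety.

The downward gradient flow does not accomplish this. A trajectory may run
into the pole variety, and it may leave every compact subset of $\C_*^d$
while losing only a bounded amount of height. The Morse deformation theorem
of Baryshnikov, Melczer and Pemantle~\cite[Section~2.2]{BMP} gives an
algebraic condition under which the desired deformations exist all the same.

\subsection{Previous work}

On a complete smooth manifold, the deformation lemma of Morse
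theory~\cite[Theorem~3.1]{Milnor} needs only a lower bound on the gradient.
This goes back to Palais~\cite{Palais}; Rabier~\cite{Rabier} extended it to
a fibration theorem. For proper functions on Whitney stratified spaces, the
corresponding result comes from Thom's isotopy lemma~\cite{Mather,GM}.

The proofs we know that treat both difficulties together construct a vector
field on all strata at once. The original proof~\cite[Section~5]{BMP} starts
from Mather's control data. It reopens his construction of controlled lifts
to show that the lift can be taken bounded, and then uses his theory of
controlled flows. A further argument with a slowed flow handles the passage
through a stationary value. \DH inh and Jelonek~\cite{DJ} prove a nonproper
isotopy lemma for polynomial maps. They use Teissier's theorem that complex
Whitney stratifications satisfy Verdier's condition~$(w)$, and then build
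and integrate rugose vector fields with controlled growth. Dias and Barrera
Ramos~\cite{DB} take the rugose approach to semialgebraic maps. The separate
question of when stationary points at infinity occur is studied by
Gillen~\cite{Gillen}.

\subsection{Present work}

The conclusions of the Morse deformation theorem concern one stratum at a
time, so there is no need to make flows on different strata fit together.
From the point of view of a single stratum, running into a lower stratum is
just another way of leaving every compact set. We choose a metric in which
this takes infinite length. If $X$ is a closed stratum and $\rho$ is the
distance to $X$, we replace the metric $g$ near $X$ by
$$g + (d \log \rho)^2 \, .$$
This puts $X$ infinitely far away, and Whitney's conditions show that a lower
bound on the gradient survives (Lemma~\ref{lem:delete}). We then forget $X$
and repeat. No compatibility between the tubular neighborhoods of different
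strata is required. The statement about crossing a stationary value follows
by applying the same result to a perturbation of $h$.

The proof uses only tubular neighborhoods in $\R^n$, bump functions and flows
of smooth vector fields. Several of its ideas are borrowed.
Lemma~\ref{lem:slope} is essentially the first lemma
of~\cite[Section~5]{BMP}, and is reproved here. Completing a metric by adding
the square of a differential is a device of Gordon~\cite{Gordon}. The claim
inside Lemma~\ref{lem:delete} is a form of Bekka's
observation~\cite{Bekka} that Whitney regularity implies his
condition~$(c)$; related linear algebra appears in~\cite{BMP}. The final flow
is that of Milnor and Palais, and lowering a function near its stationary
points is the method of~\cite[Theorem~3.2]{Milnor}. Our contribution is
Lemma~\ref{lem:delete} and its iteration, which replace the theory of
stratified vector fields.

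Section~\ref{sec:defs} states the theorem, Section~\ref{sec:examples} gives
two examples, and Section~\ref{sec:proof} contains the whole proof.

\section{Definitions and results} \label{sec:defs}

\subsection{Stratifications and stationary points}

\subsubsection*{Whitney stratifications}

Let $\Omega \subseteq \R^n$ be open and let $Z$ be closed in $\Omega$. A
{\bf Whitney stratification} of $Z$ is a finite partition into smooth
submanifolds, called strata, with the following properties. The frontier
$\overline{Y} \setminus Y$ in $\Omega$ of each stratum $Y$ is a union of
strata of smaller dimension. Moreover, if $X \neq Y$ are strata,
$y_k \in Y$ tends to $x \in X$, and $T_{y_k} Y \to \tau$, then
\begin{enumerate}[(A)]
\item $T_x X \subseteq \tau$;
\item if $x_k \in X$ tends to $x$ and $(y_k - x_k)/|y_k - x_k| \to \nu$,
then $\nu \in \tau$.
\end{enumerate}
Condition~(A) and the inequality of dimensions are consequences
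of~(B)~\cite[Section~2]{Mather}, so this agrees with the definition
in~\cite{BMP}. We write $T_y \subseteq \R^n$ for the tangent space at
$y \in Z$ to the stratum containing $y$.

As in~\cite{BMP}, fix $Q$, a direction $\rhat$, and a Whitney stratification
of $\C_*^d$ by complex algebraic manifolds in which $\M$ is the open stratum.
The other strata partition $\sing_* := \C_*^d \setminus \M$. For a stratum
$\str$, let $\overline{\str}$ be its closure in $\C_*^d$, and put
$\str_{\leq t} := \str \cap \{ h \leq t \}$ and
$\str_{< t} := \str \cap \{ h < t \}$.

\subsubsection*{Stationary points, affine and at infinity}

For $\zz \in \C_*^d$ let
$$N_\zz := \Big\{ \yy \in \C^d : \sum_{j=1}^d y_j \frac{v_j}{z_j} = 0
  \mbox{ for all } v \in T_\zz \Big\} \, .$$
If the stratum of $\zz$ is cut out locally by polynomials $f_i$ with
independent differentials, then $N_\zz$ is spanned by the vectors
$(z_j \, \partial f_i / \partial z_j)_{1 \leq j \leq d}$. Thus
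$\yy \in N_\zz$ is the rank condition of~\cite[Section~2.1]{BMP}, and the
following definition is theirs.

\begin{definition}[stationary points in an interval]
For a stratum $\str$, let $\overline{R}(\str)$ be the closure in
$\CP^d \times \CP^{d-1} \times \R$ of
$$R(\str) := \{ (\zz, [\yy], h(\zz)) : \zz \in \str, \;
   0 \neq \yy \in N_\zz \} \, ,$$
and let
$$\crit_{[a,b]}(\str) := \{ \zz \in \CP^d : (\zz, [\rhat], \eta) \in
   \overline{R}(\str) \mbox{ for some } \eta \in [a,b] \} \, .$$
A point of this set is {\em affine} if it lies in $\C_*^d$, and is
{\em at infinity} otherwise. We write $\crit_{[a,b]}(\overline{\str})$ for
the union of these sets over the strata contained in $\overline{\str}$.
\end{definition}

\subsection{Main result}

\begin{theorem}[Morse deformation] \label{th:main}
Let $\str$ be any stratum, possibly $\M$, and let $a < b$ be real.
\begin{enumerate}[(i)]
\item If $\crit_{[a,b]}(\overline{\str})$ is empty, then $\str_{\leq a}$ is a
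strong deformation retract of $\str_{\leq b}$, and some diffeomorphism of
$\str$ carries $\str_{\leq b}$ onto $\str_{\leq a}$.
\item Suppose that $\crit_{[a,b]}(\overline{\str})$ is a compact subset of
$\C_*^d$, for instance a finite one, on which $h$ takes the single value
$c \in (a,b)$. Let $U$ be any neighborhood of this set. Then $\str_{\leq b}$
strongly deformation retracts onto a subset of
$\str_{<c} \cup (\str \cap U)$. In particular, every chain in $\str_{\leq b}$
is homotopic in $\str_{\leq b}$ to a chain supported on this union, and when
$\str = \M$ every class in $H_d(\M_{\leq b})$ has a representative supported
there.
\end{enumerate}
\end{theorem}

This contains the theorem of~\cite{BMP}, where the hypotheses are imposed on
all strata and the set in~$(ii)$ is finite. Part~$(i)$ gives their conclusion
$\str_{\leq b} \cong \str_{\leq a}$ both as a homotopy equivalence and as a
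homeomorphism.

\begin{remark}
The constructions in~\cite{BMP,DJ} also produce flows that are continuous
across strata. That property is not part of the theorem, and our proof does
not supply it.
\end{remark}

\begin{remark}
The retractions also exist when $b = \infty$. Choose a real $b_0 > a$, with
$b_0 > c$ in case~$(ii)$. For $k \geq 0$, run the retraction of
$\str_{\leq b_0+k+1}$ onto $\str_{\leq b_0+k}$ given by~$(i)$ during the time
interval $[2^{-k-1}, 2^{-k}]$. Each point has a neighborhood affected by only
finitely many of these, so together they retract $\str$ onto
$\str_{\leq b_0}$, where the theorem applies.
\end{remark}

\section{Examples} \label{sec:examples}

The first example shows that the hypotheses must include the frontier of
$\str$. The second is the model for the proof.

\begin{example}[the frontier matters]
Let $d = 1$, $Q = 1 - z$, $\rhat = 1$ and $a < 0 < b$. The stratum $\M$ has
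no stationary points. Yet $\M_{\leq a}$ is homotopy equivalent to a circle
and $\M_{\leq b}$ to a wedge of two circles. The change is caused by the
stratum $\{1\}$.
\end{example}

\begin{example}[stretching one direction]
Let $\str = \{x_2 > 0\} \subset \R^2$, with frontier $X = \{x_2 = 0\}$, and
let $f = x_1 + x_2$. The Euclidean downward gradient flow of $f$ hits $X$ in
finite time. The hyperbolic metric $(dx_1^2 + dx_2^2)/x_2^2$ is complete, but
in it $|\nabla f| = \sqrt{2} \, x_2$ is not bounded below. The metric
$dx_1^2 + dx_2^2 + (d \log x_2)^2$ is also complete, and in it
$|\nabla f| \geq 1$, because $\partial / \partial x_1$ is still a unit vector.
\end{example}

\section{Proof of Theorem~\ref{th:main}} \label{sec:proof}

Let $Z$ be a closed, Whitney stratified subset of an open set
$\Omega \subseteq \R^n$. Let $g$ be a Riemannian metric on $\Omega$ and let
$f : \Omega \to \R$ be smooth. For $y \in Z$ define
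$$\slope_g f(y) := \max \{ df_y(v) : v \in T_y, \; |v|_g \leq 1 \} \, ,$$
which is the length of the gradient of $f$ on the stratum of $y$. Let $K(f)$
be the set of real $t$ for which there are $y_k \in Z$ with $f(y_k) \to t$
and $\slope_g f(y_k) \to 0$. We use completeness of a metric in the following
form: every smooth path of finite length, defined on a half-open interval,
converges at the open end. Norms and inner products without a subscript are
Euclidean.

In the application, $\Omega = \C_*^d$, $Z = \overline{\str}$, and the metric is
$$g_0 := \sum_{j=1}^d \frac{|dz_j|^2}{|z_j|^2} \, .$$
It is complete, as it makes $\C_*^d$ a product of flat cylinders. The first
lemma translates the hypotheses of the theorem into statements about slopes.

\begin{lemma}[small slopes] \label{lem:slope}
If $\zz_k \in \overline{\str}$, $\slope_{g_0} h(\zz_k) \to 0$ and
$h(\zz_k) \to \eta \in [a,b]$, then a subsequence of $(\zz_k)$ converges in
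$\CP^d$ to a point of $\crit_{[a,b]}(\overline{\str})$.
\end{lemma}

\begin{proof}
Pass to a subsequence that lies in one stratum $\str'$ and converges to some
$\zz \in \CP^d$. Write tangent vectors at $\zz_k$ in the coordinates
$w_j = v_j / z_{k,j}$. Then $g_0$ becomes the standard metric, $T_{\zz_k}$
becomes a complex subspace $E_k$ of $\C^d$, and $dh$ becomes
$\ww \mapsto -\mathrm{Re} (\rhat \cdot \ww)$, where
$\yy \cdot \ww = \sum_j y_j w_j$. Let $\pp_k$ be the orthogonal projection of
$\rhat$ onto $E_k$. Since $\rhat$ is real,
$\rhat \cdot \ww = \overline{\pp}_k \cdot \ww$ for all $\ww \in E_k$. Hence
$|\pp_k| = \slope_{g_0} h(\zz_k) \to 0$, and
$\yy_k := \rhat - \overline{\pp}_k$ lies in $N_{\zz_k}$ and tends to $\rhat$.
For large $k$ the triples $(\zz_k, [\yy_k], h(\zz_k))$ therefore lie in
$R(\str')$, and they converge to $(\zz, [\rhat], \eta)$.
\end{proof}

The next lemma is the only place where conditions~(A) and~(B) are used.

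\begin{lemma}[sending a stratum to infinity] \label{lem:delete}
Let $X$ be a stratum that is closed in $\Omega$, let $A \subseteq \Omega$ be
closed, and let $\delta > 0$. Suppose that $g$ is complete and
$\slope_g f > \delta$ on $Z \cap A$. Then $\Omega \setminus X$ has a complete
metric $g'$ with $\slope_{g'} f > \delta$ on $(Z \cap A) \setminus X$.
\end{lemma}

\begin{proof}
By the tubular neighborhood theorem, there are an open set $W$ with
$X \subseteq W \subseteq \Omega$ and a smooth retraction $\pi : W \to X$ such
that $y - \pi(y)$ is orthogonal to $T_{\pi(y)}$. On $W \setminus X$ put
$$\rho(y) := |y - \pi(y)| \, , \qquad \nu(y) := \frac{y - \pi(y)}{\rho(y)} \, .$$
Then $d\rho(v) = \langle v - d\pi(v), \nu(y) \rangle
= \langle v, \nu(y) \rangle$. We claim that, after shrinking $W$ around $X$,
every $y \in (W \cap Z \cap A) \setminus X$ has a vector $v \in T_y$ with
\begin{equation} \label{eq:good}
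d\rho(v) = 0 \, , \qquad |v|_g < 1 \, , \qquad df(v) > \delta \, .
\end{equation}

If not, there are points $y_k \in (W \cap Z \cap A) \setminus X$ with no such
vector, converging to some $x \in X$. As $A$ is closed, $x \in A$, so some
$u \in T_x$ has $|u|_g < 1$ and $df(u) > \delta$. Pass to a subsequence that
lies in one stratum and for which $T_{y_k} \to \tau$ and
$\nu_k := \nu(y_k) \to \nu$. Then $u \in \tau$ by~(A), and $\nu \in \tau$
by~(B) with $x_k = \pi(y_k)$. So the Euclidean projections $u_k$ and $e_k$ of
$u$ and $\nu$ onto $T_{y_k}$ converge to $u$ and $\nu$. Also
$\langle u, \nu \rangle = 0$, because $\nu_k \perp T_{\pi(y_k)}$ and
$T_{\pi(y_k)} \to T_x$. Hence $\langle u_k, \nu_k \rangle \to 0$ and
$\langle e_k, \nu_k \rangle \to 1$, and the vectors
$$v_k := u_k - \frac{\langle u_k, \nu_k \rangle}{\langle e_k, \nu_k \rangle}
  \, e_k \in T_{y_k}$$
converge to $u$. They satisfy $d\rho(v_k) = \langle v_k, \nu_k \rangle = 0$,
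and for large $k$ they satisfy the two inequalities in~\eqref{eq:good} by
continuity of $g$ and $df$. This contradiction proves the claim.

Since $X$ is closed, there is a smooth $\chi : \Omega \to [0,1]$ supported in
$W$ and equal to~$1$ near $X$. On $\Omega \setminus X$ define
$$g' := g + \chi \, (d \log \rho)^2 \, .$$
Outside $W$ the two metrics agree, and inside $W$ they give the same length
to the vectors in~\eqref{eq:good}. Thus $\slope_{g'} f > \delta$ on
$(Z \cap A) \setminus X$.

A path in $\Omega \setminus X$ of finite $g'$-length has finite $g$-length, so
it converges to some $x \in \Omega$. If $x$ were in $X$, then along a tail of
the path we would have $\chi = 1$ and $\log \rho \to -\infty$. The
$g'$-length of that tail is at least the total variation of $\log \rho$,
which is infinite. So $x \notin X$, and $g'$ is complete.
\end{proof}

\begin{lemma}[deformation] \label{lem:flow}
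Suppose that $g$ is complete, that $Z$ is the closure in $\Omega$ of a
stratum $\str$, and that $K(f) \cap [a,b]$ is empty. Then
$\str \cap \{f \leq a\}$ is a strong deformation retract of
$\str \cap \{f \leq b\}$, and is its image under a diffeomorphism of $\str$.
\end{lemma}

\begin{proof}
There is a $\delta > 0$ such that $\slope_g f > \delta$ on $Z \cap A$, where
$A := f^{-1}[a-\delta, b+\delta]$; otherwise counterexamples for
$\delta = 1/k$ would give a point of $K(f) \cap [a,b]$. Apply
Lemma~\ref{lem:delete} to the strata of $Z \setminus \str$ in order of
increasing dimension, each time removing the stratum from $\Omega$, $Z$ and
$A$. Each stratum is closed when its turn comes, because its frontier has
already been removed. At the end, $\str$ is closed in an open set carrying a
complete metric. The induced metric on $\str$ is therefore complete, and in
it the gradient of $f|_\str$ satisfies $|\nabla f| > \delta$ on $\str \cap A$.
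Lengths now refer to this metric.

Choose a smooth $\psi : \R \to [0,1]$ equal to~$1$ on $[a,b]$ and supported in
$(a-\delta, b+\delta)$. The vector field
$$- \psi(f) \, \frac{\nabla f}{|\nabla f|^2} \, ,$$
extended by zero outside $A$, is smooth on $\str$ and has length at most
$1/\delta$. A trajectory defined on a bounded time interval has finite
length, so it converges in $\str$ and can be continued. The flow $\Psi_t$ thus
exists for all real $t$. Along it $f$ is nonincreasing, and decreases at unit
speed while its value is in $[a,b]$. Consequently the diffeomorphism
$\Psi_{b-a}$ carries $\str \cap \{f \leq b\}$ onto $\str \cap \{f \leq a\}$, and
$$(y,t) \mapsto \Psi_{t \max(f(y) - a, \, 0)}(y) \, , \qquad 0 \leq t \leq 1 \, ,$$
is the required retraction.
\end{proof}

From now on $\Omega = \C_*^d$, $Z = \overline{\str}$ and $g = g_0$.

\begin{proof}[Proof of conclusion~$(i)$ of Theorem~\ref{th:main}]
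Lemma~\ref{lem:slope} shows that $K(h) \cap [a,b]$ is empty. Apply
Lemma~\ref{lem:flow} with $f = h$.
\end{proof}

\begin{proof}[Proof of conclusion~$(ii)$ of Theorem~\ref{th:main}]
Write $S := \crit_{[a,b]}(\overline{\str})$, and shrink $U$ so that it is open
and $a < h < b$ on $U$. Choose a smooth $\varphi : \C_*^d \to [0,1]$ with
compact support in $U$ and equal to~$1$ near $S$. The support $D$ of
$d\varphi$ is compact and disjoint from $S$, so by Lemma~\ref{lem:slope} there
is a $\delta > 0$ with $\slope_g h \geq \delta$ on $Z \cap D$. Take
$\ee \in (0, c-a)$ so small that $2 \ee |d\varphi|_g \leq \delta/2$
everywhere, and set
$$f := h - 2 \ee \varphi \, .$$
Then $\slope_g f \geq \delta/2$ on $Z \cap D$, and $df = dh$ outside $D$.

We check that $K(f) \cap [c-\ee, b]$ is empty. Suppose that $\zz_k \in Z$,
$\slope_g f(\zz_k) \to 0$ and $f(\zz_k) \to t \in [c-\ee, b]$. Then
$\zz_k \notin D$ for large $k$, so $\slope_g h(\zz_k) \to 0$. At every point
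either $h = f$ or $a < h < b$, so along a subsequence $h(\zz_k)$ converges to
a number in $[a,b]$. By Lemma~\ref{lem:slope}, a further subsequence converges
to a point of $S$. But $f = c - 2\ee$ on $S$, which contradicts
$t \geq c - \ee$.

By Lemma~\ref{lem:flow}, $\str \cap \{f \leq b\}$ strongly deformation
retracts onto $\str \cap \{f \leq c - \ee\}$. Since $f = h$ outside $U$ and
$f \leq h < b$ on $U$, the first set is $\str_{\leq b}$ and the second is
contained in $\str_{\leq c-\ee} \cup (\str \cap U)$. Composing a chain with
this deformation gives the asserted homotopy, and a cycle is homologous to
its image.
\end{proof}

\end{document}
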